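\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\pt}{\partial}
\newcommand{\ntwo}{${\mathcal N}=2$ }
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact order parameters for the crossover\\[2mm]
between Abelian and non-Abelian confinement\\[2mm]
in {\boldmath ${\mathcal N}=2$} supersymmetric QCD}

\vspace{8mm}
Claude. Autonomous unpublished manuscript

\vspace{12mm}
{\large\bf Abstract}
\end{center}

We consider \ntwo supersymmetric QCD with the gauge group U($N$),
$N\le N_f<2N$ flavors and a Fayet--Iliopoulos parameter $\xi$. We calculate
three gauge-invariant characteristics of its confining strings: their flavor
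polarization, their non-Abelian fluxes, and the overlap area of two different
strings. The formulas are exact in $N$, in the quark masses and in $\xi$. They
hold in the Abelian and non-Abelian regimes, and at strong coupling between
them as long as the mass gap stays open. For $N_f=N$ they revise the large-$N$
phase diagram proposed by Shifman and Yung. The string flux, completed by
supersymmetry, does not jump in $\xi$. For $Z_N$-symmetric masses of modulus
$m_0$ the order parameters become singular on the line $m_0=\Lambda$, the same
for every $\xi$, and we find the function which smooths this singularity at
finite $N$. We also obtain the photon spectrum of the Abelian regime for any
$N$. This regime requires $\xi\ll\Lambda^2/N^2$, while the non-Abelian one
requires $\xi\gg N\Lambda^2$. Thus, the interval of $\xi$ which separates
them widens with $N$.
\end{titlepage}

\section{Introduction}
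\label{intro}

Supersymmetric QCD is one of the few theories in which Abelian and non-Abelian
confinement can both be studied at weak coupling. Consider the \ntwo theory
with the gauge group U($N$), $N_f=N$ flavors, a dynamical scale $\Lambda$ and a
Fayet--Iliopoulos (FI) parameter $\xi$. Its monopoles are confined by $N$
elementary strings. Shifman and Yung \cite{SY} divided its parameter space into
three domains. In domain I, at large $\xi$ and small quark mass differences,
the strings are non-Abelian \cite{HT1,ABEKY,SYmon,HT2}. Their orientation
fluctuates and is described by the CP$(N-1)$ model. In domain II the mass
differences are large and the orientation is frozen. In domain III both $\xi$
and the mass differences are small. Here the light fields are the photons and
dyons of the Seiberg--Witten solution \cite{SW}, and the strings are Abelian.

The conclusion of Ref.~\cite{SY} has two parts. First, at finite $N$ the three
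domains are joined by crossovers. Second, the crossovers have width of order
$1/N$ and turn into phase transitions at $N=\infty$. For the passage
I~$\to$~III the second part rests on the flux $\int d^2x\,\Tr\phi F_{12}$ of a
string, where $\phi$ is the adjoint scalar. This flux was estimated on the two
sides and found to be different. It was not calculated inside the crossover.

This picture was later extended to $N_f>N$ \cite{SYdual}. The world-sheet model
of domain I was solved at large $N$ with $Z_N$-symmetric masses, see
\cite{BSY}, and the world-sheet description was carried over to other vacua
\cite{SYdef,IVY}. The quantities known for all $\xi$ are holomorphic or
BPS data, such as the string tension and the masses of confined monopoles
\cite{Dorey,DHT,SYmon,HT2}. To our knowledge, neither the orientation of a
string nor any measure of its transverse size has been calculated at
intermediate $\xi$.

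In this paper we carry out such a calculation, for any $N$ and
$N\le N_f<2N$. Let the first $N$ flavors condense, and let
$\sigma_1,\dots,\sigma_N$ be the roots of
\beq
\prod_{A\le N}(\sigma-m_A)=\Lambda^{2N-N_f}\prod_{A>N}(\sigma-m_A)\,.
\label{roots}
\eeq
Set $\epsilon_A=1$ for $A\le N$ and $\epsilon_A=-1$ for $A>N$. Our main result is
\begin{align}
\Pi_A^{(P)}&=\frac{\epsilon_A}{2\pi}\,
\ln\left|\frac{\Lambda_0}{\sigma_P-m_A}\right|+{\rm const}\,,
\label{main1}\\[2mm]
\Phi_n^{(P)}&=2\pi\,\sigma_P^{\,n}\,,
\label{main2}\\[2mm]
S_{PQ}&=\frac{2}{\pi\xi}\,\ln\left|\frac{\Lambda_0}{\sigma_P-\sigma_Q}\right|,
\qquad P\neq Q\,.
\label{main3}
\end{align}
The polarization $\Pi_A^{(P)}$ is the amount of the $A$-th squark condensate
expelled by the $P$-th string. It is defined up to a constant common to all
flavors and measures the orientation of the string. The flux $\Phi_n^{(P)}$ is
the supersymmetric completion of $\int d^2x\,\Tr\phi^nF_{12}$. The overlap area
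$S_{PQ}$ is the area missing from the space of relative positions of two
parallel strings. The scale $\Lambda_0$ parametrizes the U(1) coupling. All
three quantities are defined in the four-dimensional theory, with no reference
to a weakly coupled description.

These formulas make the first part of the conclusion of \cite{SY} quantitative
and change the second. Since $\Pi$, $\Phi$ and $\xi S$ do not depend on $\xi$,
they take the same values in domains I and III, even at $N=\infty$. The
crossover in the quark masses does have width $1/N$, and it has the same shape
at every $\xi$. In the bulk, we find that the interval of $\ln\xi$ between the
two weakly coupled regimes grows at least as fast as $3\ln N$.

We use the Seiberg--Witten solution and the standard properties of
supersymmetric effective actions. In the strongly coupled region between the
domains we assume that no gap closes at finite $N$, which is the first part of
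the conclusion of \cite{SY}. Our starting point is the argument of
\cite{SYmon,HT2} that a holomorphic quantity cannot depend on $\xi$. The new
step is to show that the real observables $\Pi$ and $\xi S$ are subject to a
similar restriction, and to relate them to second derivatives of the
prepotential.

The plan is the following. Section~\ref{bulk} defines the model and the
observables. In Sect.~\ref{anyxi} we determine their possible dependence on
$\xi$. In Sect.~\ref{small} we calculate them at $\xi\to0$, which completes the
derivation of (\ref{main1})--(\ref{main3}). Section~\ref{large} contains checks
at large $\xi$ and a comparison with \cite{SY}. The large-$N$ limit is the
subject of Sect.~\ref{largeN}, and Sect.~\ref{disc} states what remains open.
The classical two-string metric is worked out in the Appendix.

\section{The bulk theory and three string observables}
\label{bulk}

We write the gauge field $A_\mu$, the scalar $\phi$ and the third component $Y$
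of the auxiliary SU(2)$_R$ triplet as $N\times N$ matrices. The scalar is
normalized so that the mass matrix of the $A$-th flavor is $\phi-m_A$. A shift
of $\phi$ allows us to impose
\beq
\sum_{A=1}^{N_f}m_A=0\,.
\label{traceless}
\eeq
The terms of the Minkowski Lagrangian which fix our conventions are
\begin{align}
L={}&-\frac1{16\pi^2}\left[h\,\Tr F_{\mu\nu}^2+h_0\,(\Tr F_{\mu\nu})^2\right]
+\frac1{8\pi^2}\left[h\,\Tr Y^2+h_0\,(\Tr Y)^2\right]
\nonumber\\[2mm]
&+|\nabla_\mu q|^2+|\nabla_\mu\bar{\tilde q}|^2
+\Tr Y\left(q\bar q-\bar{\tilde q}\tilde q-\xi\right)+\dots
\label{model}
\end{align}
The two couplings run according to
\beq
h=\frac{8\pi^2}{g^2}=b\,\ln\left|\frac{\mu}{\Lambda}\right|,\qquad
h_0=2\ln\left|\frac{\Lambda_0}{\mu}\right|,\qquad b=2N-N_f\,.
\label{running}
\eeq
Thus, $|\Lambda_0|$ is the scale at which the U(1) and SU($N$) couplings merge
into a single U($N$) coupling. The phases of $\Lambda$ and $\Lambda_0$ encode
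the two vacuum angles. As usual in this model, the Landau pole of the U(1)
factor is put far above all scales of interest, and power corrections from it
are neglected.

We work in the $r=N$ vacuum. Classically it has
$q^{kA}=\sqrt\xi\,\delta^{kA}$ and $\phi={\rm diag}(m_1,\dots,m_N)$, and the
squark condensate gives the SU($N$) gauge bosons the mass $m_W=g\sqrt\xi$. If
$N_f>N$, we take $m_A\ne m_B$ for $A\le N<B$, so that the vacuum is isolated.
We stay away from the Argyres--Douglas points, where two roots of
(\ref{roots}) collide.

An elementary string stretched along $x^3$ has tension $2\pi\xi$ and preserves
${\mathcal N}=(2,2)$ supersymmetry. By domain II we will mean the region where
all $|m_A-m_B|\gg|\Lambda|$, with $\xi$ arbitrary. In this domain the $P$-th
string is the one around which $q^{PP}$ winds, and $\sigma_P$ is the root close
to $m_P$. Elsewhere both labels are defined by continuation. Expectation values
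in the ground state of this string are denoted by $\langle\dots\rangle_P$, and
$d^2x$ refers to the transverse plane.

The first observable is built of the flavor moment maps
\beq
J_A=\bar q_Aq^A-\tilde q_A\bar{\tilde q}^A\qquad(\mbox{no sum over }A)\,.
\eeq
We define the polarization as
\beq
\Pi_A^{(P)}=\int d^2x\,\left[\langle J_A\rangle_{\rm vac}-\langle J_A\rangle_P\right]
+{\rm const}\,.
\label{defPi}
\eeq
Only the differences $\Pi_A-\Pi_B$ will be considered. They involve
superpartners of the conserved flavor currents and need no renormalization. To
see their meaning, take $N_f=N$ and a classical string with orientation $n^A$,
whose flux is the matrix $2\pi\,n\bar n$. The first-order equation $F_{12}=Y$
and the equation of motion for $Y$ give
\beq
\Pi_A=\frac{4\pi}{g^2}\,|n^A|^2+{\rm const}\,.
\label{Picl}
\eeq
So $\Pi_A$ extends the notion of orientation to the regime where the moduli
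$n^A$ are not available.

The second observable is built of the chiral operators
\beq
U_n=\frac{1}{n+1}\,\Tr\phi^{n+1}\,,\qquad u_n=\langle U_n\rangle\,,\qquad n=0,1,\dots
\eeq
The \ntwo multiplet of $U_n$ contains a self-dual two-form. We integrate its
$12$ component,
\beq
\Phi_n^{(P)}=\int d^2x\,\left\langle\Tr\phi^n(F_{12}+iF_{03})
+\mbox{gaugino bilinears}\right\rangle_P\,.
\label{defPhi}
\eeq
The bilinears are fixed by supersymmetry. For $N_f=N$ the flux used in
\cite{SY} is the SU($N$) magnetic term of $\Phi_1$, multiplied by $-\sqrt2$.

The third observable involves two parallel strings, $P\neq Q$. We separate the
free motion of their center of mass. The relative motion is described by a
chiral multiplet $z$, normalized so that at large distances $z=z_P-z_Q$ is the
complex separation of the strings. Its kinetic term is
\beq
\frac{\pi\xi}{2}\,\Omega(|z|)\,|\pt_\alpha z|^2\,,\qquad\alpha=0,3\,,
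\eeq
with $\Omega\to1$ at $|z|\to\infty$. We define the overlap area as
\beq
S_{PQ}=\int d^2z\,(1-\Omega)\,,\qquad d^2z=d\,{\rm Re}z\;d\,{\rm Im}z\,.
\label{defS}
\eeq
It vanishes if the strings pass through each other freely, and it can have
either sign. Its classical counterpart is the excluded area familiar from the
volumes of vortex moduli spaces \cite{Samols,Baptista}.

\section{Towards arbitrary {\boldmath $\xi$}}
\label{anyxi}

Let us call a point of the parameter space {\em regular} if the bulk has a mass
gap and the only massless modes on the strings are their translational
multiplets. For $S_{PQ}$ this is required of the pair of strings at every
separation. We will derive (\ref{main1})--(\ref{main3}) at all points which can
be joined to domain II by a path of regular points.

For $N_f=N$ this set contains domain III, which is reached at small $\xi$
through a weakly coupled Abelian theory. For a single string it also contains
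domain I, where the bulk is weakly coupled and the CP$(N-1)$ model is massive.
Hence the equality of $\Pi$ and $\Phi$ in domains I and III does not depend on
what happens between them. At intermediate $\xi$, and for a pair of strings in
domain I, regularity is the crossover assumption stated in Sect.~\ref{intro}.

\subsection{Analytic properties}
\label{analytic}

Following \cite{Seiberg}, we promote the parameters to background superfields.
The masses belong to vector multiplets of the traceless diagonal flavor group.
Their auxiliary fields $Y_A$ enter the Lagrangian as $-\sum_AY_AJ_A$. The
parameters $\ln\Lambda$ and $\ln\Lambda_0$ belong to \ntwo chiral multiplets.
Let the backgrounds depend only on $x^0$ and $x^3$, and keep only those
components which are related to the lowest ones by the unbroken supercharges.
Then $m_A$, $\ln\Lambda$ and $\ln\Lambda_0$ become twisted chiral superfields
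on the world sheet, which we denote collectively by $\Sigma$. At a regular
point the massive fields can be integrated out. After the vacuum contribution
is subtracted, this leaves a local two-dimensional action with
${\mathcal N}=(2,2)$ supersymmetry.

We begin with the polarization. By definition, the action of the $P$-th string
contains the term $\sum_AY_A\Pi_A^{(P)}$. An integral over the full superspace
cannot produce this term, since for constant backgrounds it is at least
quadratic in the auxiliary fields. The same is true of loops of the
translational multiplet, which has only derivative couplings. Therefore the
term comes from a twisted superpotential, and
\beq
\Pi_A^{(P)}={\rm Re}\,\frac{\pt\widetilde W_P}{\pt m_A}+{\rm const}
\label{Piharm}
\eeq
with some locally holomorphic function $\widetilde W_P(\Sigma)$. In other
words, $\Pi_A-\Pi_B$ is pluriharmonic in $m_A$, $\Lambda$ and $\Lambda_0$.

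Next, consider the flux. Of the four supercharges of one chirality, two are
unbroken on the string. We call them $\cQ_1,\cQ_2$, and the broken ones
$\cQ_1',\cQ_2'$. The operators $\cQ_1'\cQ_2'U_n$ and $\cQ_1\cQ_2U_n$ are the sum
and the difference of two components of the multiplet of $U_n$. One is the
neutral member of the SU(2)$_R$ triplet, and the other is the integrand of
(\ref{defPhi}). Since $\langle\cQ_1\cQ_2U_n\rangle_P=0$, we have
\beq
\Phi_n^{(P)}\propto\left\langle\int d^2x\;\cQ_1'\cQ_2'\,U_n\right\rangle_P\,.
\eeq
The unbroken supercharges $\bar\cQ_{1,2}$ annihilate $U_n$, and their
anticommutators with $\cQ'_{1,2}$ are transverse translations. So they
annihilate the integrated operator. Variations of the action with respect to
$\bar\Sigma$ are $\bar\cQ$-exact. It follows that $\Phi_n^{(P)}$ is holomorphic.

Finally, we turn to two strings. A superpotential for $z$ is forbidden by the
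U(1) subgroup of SU(2)$_R$ which the FI term preserves. The two-derivative
action for a chiral field in twisted chiral backgrounds is then given by one
real function \cite{GHR}. By rotational symmetry we can write it as
\beq
\int d^4\theta\,\left[\frac{\pi\xi}{2}\,|z|^2+\kappa(|z|^2,\Sigma,\bar\Sigma)\right],
\label{kappa}
\eeq
where $\kappa$ is smooth at $z=0$. The bulk is gapped, so
$\pt_z\pt_{\bar z}\kappa$ falls off exponentially at large separations. Hence
\beq
\kappa\;\to\;c(\Sigma,\bar\Sigma)\,\ln|z|^2+\kappa_\infty(\Sigma,\bar\Sigma)\,,
\qquad|z|\to\infty\,.
\label{asym}
\eeq
Using $\int d^2z\,\pt_z\pt_{\bar z}\kappa=\pi c$ in (\ref{defS}) we find
\beq
S_{PQ}=-\frac{2c}{\xi}\,.
\label{Sc}
\eeq
Loops of $z$ change $\kappa$ by $\ln\Omega$ and by local curvature invariants.
These vanish at infinity, so $c$ does not depend on the world-sheet
normalization point.

The same function $\kappa$ determines the kinetic terms of the backgrounds,
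which are proportional to $\pt_\Sigma\pt_{\bar\Sigma}\kappa$. At $|z|\to\infty$
they must tend to the sum of the finite contributions of two isolated strings.
They cannot grow as $\ln|z|^2$. Therefore all mixed derivatives
$\pt_\Sigma\pt_{\bar\Sigma}\,c$ vanish, and $\xi S_{PQ}$ is pluriharmonic too.

\subsection{Dependence on the FI parameter}
\label{scaling}

Let us start in domain II, which is weakly coupled and regular for every
$\xi$. Keeping $\xi$ fixed, we rescale
\beq
(m_A,\Lambda,\Lambda_0)\;\to\;\lambda\,(m_A,\Lambda,\Lambda_0)
\label{rescale}
\eeq
with complex $\lambda$. The phase of $\lambda$ can be undone by a U(1)$_R$
rotation, whose anomaly accounts for the rotation of $\Lambda$ and $\Lambda_0$.
The mixed anomaly involving $\Tr F$ and the flavor gauge fields vanishes because
the latter are traceless. The modulus of $\lambda$ can be traded for the
replacement $\xi\to\xi/|\lambda|^2$ by a change of units.

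Let $X$ be either $\Pi_A-\Pi_B$ or $\xi S_{PQ}$. It is dimensionless and neutral
under U(1)$_R$. As a function of $\lambda$ it is harmonic, by
Sect.~\ref{analytic}, and depends only on $|\lambda|$. Such a function is linear
in $\ln|\lambda|$. Consequently,
\beq
X=X_0+X_1\ln\xi\,,
\label{loglaw}
\eeq
where $X_0$ and $X_1$ do not depend on $\xi$. {\em If $X$ has a finite limit at
$\xi\to0$, it is equal to this limit for all $\xi$.}

The flux $\Phi_n$ is holomorphic in $\lambda$ and has the U(1)$_R$ charge of
$\phi^n$. It is therefore proportional to $\lambda^n$. This exhausts its mass
dimension, so $\Phi_n$ is independent of $\xi$.

It now suffices to establish (\ref{main1})--(\ref{main3}) in the limit
$\xi\to0$. They will then hold throughout domain II. Both sides of each equation
are real analytic, so the equalities continue along any path of regular points.

\section{The theory at small {\boldmath $\xi$}}
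\label{small}

\subsection{Expansion around the {\boldmath $r=N$} vacuum}

We need the prepotential to second order in the distance from the $r=N$ vacuum,
including the U(1) factor. Introduce
\beq
R_+(x)=\prod_{A\le N}(x-m_A)\,,\quad R_-(x)=\zeta\prod_{A>N}(x-m_A)\,,\quad
w=\ln\frac{R_+}{R_-}\,,
\eeq
where $\zeta=\Lambda^b$. The Seiberg--Witten curve \cite{HaOz,ArPlSh,NO} is
\beq
y+\frac{R_+(x)R_-(x)}{y}=C(x)\,,
\label{curve}
\eeq
with $C$ a monic polynomial of degree $N$. On the sheet where $y\sim x^N$ the
condensates and the special coordinates are given by
\beq
\ln y=N\ln x-\sum_{n\ge0}\frac{u_n}{x^{n+1}}\,,\qquad
a_P=\frac1{2\pi i}\oint_{\alpha_P}x\,\frac{dy}{y}\,.
\label{periods}
\eeq
The first relation also fixes our convention for the instanton mixing of the
operators $U_n$.

We normalize the prepotential $\cF$ so that the real part of its Hessian
multiplies $-F_{\mu\nu}^2/16\pi^2$, as $h$ does in (\ref{model}). It satisfies
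the renormalization-group relation \cite{Matone,DKP}
\beq
\zeta\,\frac{\pt\cF}{\pt\zeta}=-u_1
\label{matone}
\eeq
at fixed $a_P$, $m_A$ and $\Lambda_0$. Up to instanton terms, which vanish at
$\zeta\to0$ and are regular at $a_P=m_P$, it equals
\begin{align}
\cF_{\rm pert}={}&-\frac12\ln\zeta\,\sum_Pa_P^2+\ln\Lambda_0\,\Big(\sum_Pa_P\Big)^2
\nonumber\\
&+2\sum_{P<Q}G(a_P-a_Q)-\sum_{P,A}G(a_P-m_A)\,,
\label{Fpert}
\end{align}
where $G(x)=\frac12x^2(\ln x-\frac32)$. We ignore terms independent of $a_P$.
We also ignore quadratic polynomials in $a_P$ and $m_A$ with imaginary constant
coefficients, which reflect the choice of branches.

The $r=N$ vacuum lies at $C=R_++R_-$ \cite{APS,Dorey,DHT}. At this point the
curve splits into the components $y=R_+$ and $y=R_-$, which meet at the roots
$\sigma_P$ of (\ref{roots}). Near it we put
\beq
C=R_++R_-+\delta C\,,\qquad y=R_+\,e^{f}\,,\qquad s_P=a_P-m_P\,.
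\eeq
Expanding (\ref{curve}) in $f$ gives
\beq
f=\frac{\delta C}{R_+-R_-}-\frac12\coth\frac w2\;f^2+O(f^3)\,.
\label{feq}
\eeq
In every order in $\delta C$ the function $f$ is rational, vanishes at infinity
and has poles only at $\sigma_P$. At small $\zeta$ the contour $\alpha_P$ is a
circle enclosing both $m_P$ and $\sigma_P$. Integration by parts in
(\ref{periods}) then shows that $s_P=-{\rm Res}_{\sigma_P}f$.

The first term in (\ref{feq}) is an arbitrary sum of simple poles at
$\sigma_P$. Thus, in terms of $s_P$,
\beq
f=f_1+f_2+O(s^3)\,,\qquad f_1=-\sum_P\frac{s_P}{x-\sigma_P}\,,
\eeq
where $f_2$ consists of the double and triple poles of
$-\frac12\coth(w/2)f_1^2$. From $f_1$ and (\ref{periods}) we read off
\beq
\left.\frac{\pt u_n}{\pt s_P}\right|_{s=0}=\sigma_P^{\,n}\,,\qquad
u_0=\sum_Ps_P+\sum_{A\le N}m_A\,.
\label{du}
\eeq
The first of these relations also underlies the known formulas for string
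tensions in the theory with a small superpotential \cite{Bolognesi,SYpot}.

To find $f_2$ we set $\eta=x-\sigma_P$ and denote the derivatives of $w$ at
$\sigma_P$ by $w_P'$ and $w_P''$. Then
\begin{align}
\frac12\coth\frac w2&=\frac1{w_P'\,\eta}-\frac{w_P''}{2w_P'^{\,2}}+O(\eta)\,,
\nonumber\\[1mm]
f_1^2&=\frac{s_P^2}{\eta^2}+\frac{2s_P}{\eta}\sum_{Q\ne P}\frac{s_Q}{\sigma_P-\sigma_Q}+O(1)\,.
\end{align}
Only the double poles of $f_2$ contribute to the $1/x^2$ term at infinity.
Collecting them, we obtain
\begin{align}
u_1={}&u_1\big|_{s=0}+\sum_P\sigma_Ps_P-\sum_P\frac{w_P''}{2w_P'^{\,2}}\,s_P^2
\nonumber\\
&+2\sum_{P<Q}\frac{s_Ps_Q}{\sigma_P-\sigma_Q}\left(\frac1{w_P'}-\frac1{w_Q'}\right)+O(s^3)\,.
\label{u1}
\end{align}

The condition $w(\sigma_P)=0$ implies $\zeta\,\pt\sigma_P/\pt\zeta=1/w_P'$. With
this identity Eqs.~(\ref{matone}) and (\ref{u1}) can be integrated,
\begin{align}
\cF={}&\sum_P\left[\cW_P\,s_P-G(s_P)+\frac12\,s_P^2\,\ln\left(\Lambda_0^2\,w_P'\right)\right]
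\nonumber\\
&+2\sum_{P<Q}s_Ps_Q\,\ln\frac{\Lambda_0}{\sigma_P-\sigma_Q}+O(s^3)\,,
\label{F}
\end{align}
where
\beq
\cW_P=\sum_A\epsilon_A\left[G'(\sigma_P-m_A)+m_A\ln\Lambda_0\right]-\sigma_P\ln\zeta\,.
\label{W}
\eeq
The right-hand side of (\ref{W}) is stationary with respect to $\sigma_P$.
Hence $\zeta\,\pt\cW_P/\pt\zeta=-\sigma_P$, as required, and
\beq
\frac{\pt\cW_P}{\pt m_A}=\epsilon_A\ln\frac{\Lambda_0}{\sigma_P-m_A}\,.
\label{dW}
\eeq

It remains to verify the integration constants. At $\zeta\to0$ we have
\beq
\sigma_P\to m_P\,,\qquad
w_P'\approx\frac1\zeta\,\prod_{A\ne P}(m_P-m_A)^{\epsilon_A}\,.
\eeq
With these values, and with (\ref{traceless}), the linear and quadratic terms of
(\ref{F}) coincide with those of (\ref{Fpert}). This proves (\ref{F}) at small
$\zeta$, and analytic continuation extends it to all masses with distinct
$\sigma_P$.

The linear term of (\ref{F}) is the known relation between the periods and the
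world-sheet superpotential \cite{HaHo,Dorey,DHT}. The quadratic term has the
form expected from the matrix model with a logarithmic potential \cite{DV}. We
have derived it directly in order to fix the U(1) sector and the constants.

\subsection{The low-energy theory}

The term $-G(s_P)$ in (\ref{F}) is the loop of one hypermultiplet
$(D_P,\tilde D_P)$ of mass $s_P$. In domain II it is the $P$-th quark. In domain
III it is the dyon into which this quark turns \cite{SY}. We do not need the
monodromy explicitly, because we carry the basis of photons along with $s_P$.
In this basis $D_P$ has unit charge under the $P$-th photon and no flavor
charge.

The matrix of inverse couplings at a scale $\mu$ follows from (\ref{F}),
\beq
t_{PP}=\ln\left|\frac{\Lambda_0^2\,w_P'}{\mu}\right|,\qquad
t_{PQ}=2\ln\left|\frac{\Lambda_0}{\sigma_P-\sigma_Q}\right|\quad(P\ne Q)\,.
\label{t}
\eeq
The FI term is the auxiliary component of $u_0$, which is given in (\ref{du}).
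To first order in the flavor backgrounds $Y_A$ we get
\begin{align}
L_{\rm eff}={}&\frac1{16\pi^2}\sum_{P,Q}t_{PQ}\left(2Y_PY_Q-F^P_{\mu\nu}F^{Q\,\mu\nu}\right)
+\sum_P\left(|\nabla_\mu D_P|^2+|\nabla_\mu\tilde D_P|^2\right)
\nonumber\\
&+\sum_PY_P\left(|D_P|^2-|\tilde D_P|^2-\xi\right)
\nonumber\\
&+\frac1{4\pi^2}\sum_{P,A}{\rm Re}\,\frac{\pt\cW_P}{\pt m_A}\;Y_PY_A
-\xi\sum_{A\le N}Y_A+\dots
\label{Leff}
\end{align}
Here $Y_P$ are the auxiliary fields of the dynamical photon multiplets.

In the vacuum $s_P=0$ and $|D_P|^2=\xi$. The photon multiplets acquire the masses
\beq
M_k^2=\frac{8\pi^2\xi}{t_k}\,,
\label{masses}
\eeq
where $t_k$ are the eigenvalues of (\ref{t}), and $\mu$ is to be taken of the
order of these masses. At $\xi\to0$ the diagonal entries of $t$ grow
logarithmically, while the off-diagonal ones stay fixed. Loop corrections are
suppressed by $1/t_{PP}$, and operators of higher dimension by powers of
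$\sqrt\xi$. The classical treatment of (\ref{Leff}) thus becomes exact in this
limit.

\subsection{Strings at small {\boldmath $\xi$}}

The strings of the theory (\ref{Leff}) have $s_Q=\tilde D_Q=0$ and obey
\beq
F_{12}^Q=Y_Q\,,\qquad\frac1{4\pi^2}\sum_Rt_{QR}\,Y_R=\xi-|D_Q|^2\,.
\label{BPS}
\eeq
In the $P$-th string only $D_P$ winds, and so
\beq
\int d^2x\,Y_Q=\int d^2x\,F_{12}^Q=2\pi\,\delta_{PQ}\,.
\label{quant}
\eeq

The low-energy image of the moment map is $-\pt L_{\rm eff}/\pt Y_A$. Up to a
term common to all flavors,
\beq
J_A-\langle J_A\rangle_{\rm vac}\;\to\;
-\frac1{4\pi^2}\sum_Q{\rm Re}\,\frac{\pt\cW_Q}{\pt m_A}\;Y_Q\,.
\eeq
Integrating with the help of (\ref{quant}) and (\ref{dW}), we arrive at
(\ref{main1}). Note that the string is polarized although all the light fields
are neutral under flavor. The polarization is carried by the heavy states, whose
loops mix the photons with the flavor backgrounds.

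The chiral superfield $U_n$ goes over into $u_n(s)$. Its two-form component is
$\sum_Q(\pt u_n/\pt s_Q)(F^Q_{12}+iF^Q_{03})$ plus a bilinear in the light
gauginos. The bilinear has higher dimension and drops out at $\xi\to0$.
Equations (\ref{du}) and (\ref{quant}) then give (\ref{main2}).

For two strings we show in the Appendix that the coefficient in (\ref{asym}) is
\beq
c=-\frac{t_{PQ}}{2\pi}\,.
\label{cvalue}
\eeq
Loop corrections to $c$ vanish when $t$ is diagonal, since the two strings then
belong to decoupled theories. They therefore contain an off-diagonal entry of
$t$ divided by a diagonal one, and they disappear at $\xi\to0$. Equations
(\ref{Sc}), (\ref{t}) and (\ref{cvalue}) give (\ref{main3}).

The limits of $\Pi_A-\Pi_B$ and $\xi S_{PQ}$ are finite. Hence $X_1=0$ in
(\ref{loglaw}), and by Sect.~\ref{scaling} the derivation of
(\ref{main1})--(\ref{main3}) is complete.

\section{Comparison with non-Abelian strings}
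\label{large}

From now on we set $N_f=N$ and fix the constant in (\ref{main1}) by
$\sum_A\Pi_A=0$. In view of (\ref{roots}),
\beq
\Pi_A^{(P)}=\frac1{2\pi}\ln\left|\frac{\Lambda}{\sigma_P-m_A}\right|.
\label{PiN}
\eeq
For the U(2) model, with $\Delta m=m_1-m_2$, the whole crossover is described by
\beq
\Pi_1-\Pi_2=\pm\frac1\pi\,{\rm Re}\;{\rm arcsinh}\,\frac{\Delta m}{2\Lambda}\,,\qquad
\Phi_1=\pm\,\pi\sqrt{(\Delta m)^2+4\Lambda^2}\,.
\eeq
At large $\Delta m$ the first expression tends to $\pm4\pi/g^2(\Delta m)$, in
agreement with (\ref{Picl}).

The explicit world-sheet models of domain I were not used to obtain these
values, so they provide independent checks. According to (\ref{Picl}), $\Pi_A$
is the square of the canonically normalized field $n^A$. In the $P$-th vacuum of
the CP$(N-1)$ model this field has the mass $|\sigma_P-m_A|$. Its tadpole, which
gives the leading term at large $N$ \cite{W79,BSY}, is
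\beq
\int^{m_W}\frac{d^2p}{(2\pi)^2}\,\frac1{p^2+|\sigma_P-m_A|^2}
=\frac1{2\pi}\ln\frac{m_W}{|\sigma_P-m_A|}\,.
\label{tadpole}
\eeq
This reproduces (\ref{PiN}) up to a common constant.

The overlap area can be checked with logarithmic accuracy in the two-string
model of \cite{HT1,HT2}, which corresponds to $|\Lambda_0|=m_W$. This is a U(2)
gauge theory with an adjoint chiral field $Z$, and the moment map of transverse
rotations is $\Tr\bar ZZ$. At $z=0$ the two off-diagonal entries of $Z$ have the
mass $|\sigma_P-\sigma_Q|$. Each of them adds a tadpole of the type
(\ref{tadpole}) to the moment map, whereas at large $z$ they decouple. On the
other hand, in (\ref{kappa}) the correction to the moment map is
$|z|^2\pt\kappa/\pt|z|^2$, which changes by $c$ between the origin and infinity.
We find $c=-\frac1\pi\ln(m_W/|\sigma_P-\sigma_Q|)$, in agreement with
(\ref{cvalue}).

Let us explain why Ref.~\cite{SY} found different fluxes in domains I and III.
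In domain I only the bosonic term of (\ref{defPhi}) was kept. This omits the
fermion bilinear, whose world-sheet condensate is of order $\Lambda$. In domain
III the operator was replaced by the product of the light photon and its scalar
partner, which in our notation is $\sum_Pa_PF^P_{12}$. This is a component of
$\frac12\sum_Pa_P^2$, which agrees with $u_1$ only at large masses. It gives
$m_P$, while the microscopic operator gives $\sigma_P$. The two estimates thus
refer to different operators.

We make no exact statement about the bosonic term of (\ref{defPhi}) taken alone,
since it is not protected. The orientation which it was meant to detect is
measured by the purely bosonic $\Pi_A$, and it is the same in domains I and III.

\section{The phase diagram at {\boldmath $N\to\infty$}}
\label{largeN}

As in \cite{SY}, we choose
\beq
m_A=m_0\,\omega^A\,,\qquad\omega=e^{2\pi i/N}\,,
\eeq
with $m_0\ge0$ and $\Lambda>0$. Then $R_+=x^N-m_0^N$ for any $N$, and
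\beq
\sigma_P=\rho\,\omega^P\,,\qquad\rho=\left(m_0^N+\Lambda^N\right)^{1/N}.
\eeq

\subsection{The crossover in the quark masses}

Substituting these roots in (\ref{PiN}) we get, for all $N$ and $\xi$,
\beq
\Pi_P^{(P)}-\Pi_{P+j}^{(P)}=\frac1{4\pi}
\ln\left[1+\frac{\sin^2(\pi j/N)}{\sinh^2(\ell/2N)}\right],\qquad
\ell=\ln\left(1+\frac{\Lambda^N}{m_0^N}\right).
\label{exactcross}
\eeq
At $N\to\infty$ we have $\rho\to\max(m_0,\Lambda)$, and
\beq
\frac{\Pi_P^{(P)}}{N}\;\to\;\frac1{2\pi}\max\left(0,\;\ln\frac{m_0}{\Lambda}\right),
\qquad
\Phi_1^{(P)}\to2\pi\,\omega^P\max(m_0,\Lambda)\,.
\eeq
Both have a kink at $m_0=\Lambda$. The overlap area has a kink at the same
point, through its dependence on $\rho$. Below the kink the polarization is of
order one but does not vanish,
$\Pi_P^{(P)}\to-\frac1{2\pi}\ln(1-m_0/\Lambda)$.

To resolve the kink, put $m_0=\Lambda\,e^{\chi/N}$ and keep $\chi$ and $j$ fixed.
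Equation (\ref{exactcross}) tends to the scaling function
\beq
\Pi_P^{(P)}-\Pi_{P+j}^{(P)}\;\to\;
\frac1{4\pi}\ln\left[1+\frac{4\pi^2j^2}{\ln^2(1+e^{-\chi})}\right].
\eeq
It vanishes at $\chi\to-\infty$, where the string does not distinguish
neighboring flavors. At $\chi\to+\infty$ it grows as $\chi/2\pi$, and the string
locks onto a single flavor.

The limit was taken in formulas which do not contain $\xi$. So $\xi$ may scale
with $N$ in any way. The singular line $m_0=\Lambda$ separates domain II from
domain III as well as from domain I. None of our order parameters is singular
between domains I and III.

\subsection{The crossover in {\boldmath $\xi$}}

What does change with $\xi$ is the spectrum of the bulk theory. With our choice
of masses $|w_P'|=N\rho^{N-1}/\Lambda^N$, and the matrix (\ref{t}) depends only
on $P-Q$ modulo $N$. Its eigenvectors are $\omega^{kP}$. The mode $k=0$ is the
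overall U(1) photon. For $0<k<N$ we use Gauss's formula for the digamma function
in the form
\beq
\sum_{j=1}^{N-1}\omega^{jk}\ln|1-\omega^j|^2
=\psi\!\left(\frac kN\right)+\psi\!\left(1-\frac kN\right)+2\gamma+2\ln N\,,
\eeq
where $\gamma$ is Euler's constant. The scale $\Lambda_0$ drops out, and
\beq
t_k=\ln\frac{\rho}{N\mu}+N\ln\frac\rho\Lambda
-\psi\!\left(\frac kN\right)-\psi\!\left(1-\frac kN\right)-2\gamma\,.
\label{tk}
\eeq
Together with (\ref{masses}), this is the light spectrum at small $\xi$ for any
$N$. At $\xi\to0$ the theory tends to $N$ identical decoupled copies of
supersymmetric QED, so the finite one-loop correction is common to all $k$ and
can be absorbed in $\mu$. Thus, $8\pi^2\xi\,(M_k^{-2}-M_l^{-2})$ tends exactly
to $t_k-t_l$.

Let us now put $m_0=0$. At large $N$ any fixed $m_0<\Lambda$ gives the same
$t_k$ up to exponentially small terms. Using $\psi(x)=\psi(1+x)-1/x$ we find,
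for $k\le N/2$,
\beq
M_k^2=M_{N-k}^2=\frac{8\pi^2\xi}{N/k+\ln(\Lambda/N\mu)+O(1)}\,.
\label{tower}
\eeq
When $N/k$ dominates the logarithm, the squared masses are equally spaced,
$M_k^2\approx8\pi^2\xi\,k/N$.

The validity of the Abelian theory is limited by the other end of this tower.
Since $\psi$ is concave, the smallest eigenvalue is at $k=N/2$,
\beq
t_{\rm min}=\ln\frac{16\,\Lambda}{N\mu}\,.
\label{tmin}
\eeq
For odd $N$ there is a correction of order $1/N^2$. The Landau pole of the
Abelian theory is therefore at $16\Lambda/N$, far below $\Lambda$ at large $N$.
A finite fraction of all the modes has $t_k=t_{\rm min}+O(1)$, so the loop
expansion parameter $(t^{-1})_{PP}$ is of order $1/t_{\rm min}$. A similar
lowering of the cutoff was discovered by Douglas and Shenker at the monopole
point of pure Yang--Mills theory \cite{DS}. The complete threshold matrix for
that case is given in \cite{DDGN}.

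We can now locate the two ends of the crossover. Fix a small number $\alpha$,
independent of $N$, and call a description weakly coupled if its expansion
parameter is less than $\alpha$. In domain III we need $t_{\rm min}>1/\alpha$ at
$\mu^2\sim8\pi^2\xi/t_{\rm min}$. This requires
\beq
\xi<\xi_-\sim\frac{e^{-2/\alpha}}{\alpha}\;\frac{\Lambda^2}{N^2}\,.
\label{ximinus}
\eeq
In domain I the expansion parameter is $g^2N/8\pi^2=1/\ln(m_W/\Lambda)$, while
$\xi=m_W^2/g^2$. Here weak coupling requires
\beq
\xi>\xi_+=\frac{e^{2/\alpha}}{8\pi^2\alpha}\;N\Lambda^2\,.
\label{xiplus}
\eeq
Neither description is weakly coupled between these values, and
\beq
\ln\frac{\xi_+}{\xi_-}=3\ln N+O(1)\,.
\eeq
Both conditions are necessary ones, so further restrictions could only enlarge
this interval. We conclude that the Abelian and non-Abelian regimes do not meet
across a layer of width $1/N$. They move apart as $N$ grows.

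\section{Discussion}
\label{disc}

We have followed the confining strings of \ntwo QCD through the crossover of
Ref.~\cite{SY}. Their polarization, fluxes and overlap areas are given by
(\ref{main1})--(\ref{main3}). At large $\xi$ the logarithms in these formulas
come from two-dimensional fluctuations on the world sheet. At small $\xi$ they
come from four-dimensional threshold corrections. The two mechanisms give
identical results. In particular, an Abelian string of domain III is oriented in
flavor space to exactly the same degree as a non-Abelian string of domain I with
the same masses.

For $N_f=N$ the two directions of the phase diagram behave differently at large
$N$. The crossover in the masses narrows to the line $m_0=\Lambda$, with the
profile (\ref{exactcross}). The crossover in $\xi$ is invisible in our order
parameters, and in the bulk it occupies at least the range
$\Lambda^2/N^2\lesssim\xi\lesssim N\Lambda^2$.

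We have not determined the bulk spectrum inside this range. Our results remove
the argument given in \cite{SY} for a transition in $\xi$ at $N=\infty$, but they
do not exclude a singularity in some unprotected quantity. The lowest masses in
(\ref{tower}) depend only on $\xi/N$, which is the combination kept fixed in the
planar limit. If extrapolated, they reach $\Lambda$ at $\xi\sim N\Lambda^2$, just
where domain I begins. This suggests that the bottom of the Abelian tower
survives through the whole range. We leave this as a conjecture.

\section*{Appendix:\\ The metric for two Abelian strings}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we derive (\ref{cvalue}). We use the representation of the K\"ahler
potential of vortices as an on-shell action \cite{CM,Eto}, and verify it for a
nondiagonal coupling matrix $K=t/4\pi^2$.

Let $X=x^1+ix^2$, and let $\pt$ and $\bar\pt$ be the derivatives with respect to
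$X$ and $\bar X$. Put $H_P=X-z_P$, $H_Q=X-z_Q$, and $H_R=1$ for all other $R$.
The first-order equations for the scalars are solved by
\beq
D_R=\sqrt\xi\,H_R\,e^{-v_R/2}\,,\qquad F_{12}^R=2\,\pt\bar\pt v_R\,,
\eeq
with $v_R\to\ln|H_R|^2$ at infinity. Equation (\ref{BPS}) becomes
\beq
2\sum_SK_{RS}\,\pt\bar\pt v_S=\xi\left(1-|H_R|^2e^{-v_R}\right).
\label{master}
\eeq
This is the stationarity condition for the strictly convex functional
\beq
\cK=\int d^2x\left[\xi\sum_R\left(|H_R|^2e^{-v_R}+v_R\right)
+\frac14\sum_{R,S}K_{RS}\,\nabla v_R\cdot\nabla v_S\right].
\label{functional}
\eeq
We evaluate it on a disk of a large radius $r_0$. The boundary terms in the
variations below vanish at $r_0\to\infty$.

Let the strings move slowly, and let
$\delta=\dot z_P\,\pt/\pt z_P+\dot z_Q\,\pt/\pt z_Q$. The Gauss law takes the
form of the $\delta$-variation of (\ref{master}),
\beq
2\sum_SK_{RS}\,\pt\bar\pt\,\delta v_S=-\xi\,e^{-v_R}\,\bar H_R\left(\delta H_R-H_R\,\delta v_R\right),
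\label{gauss}
\eeq
and the kinetic energy of the scalars and the electric fields is
\beq
\int d^2x\left[\xi\sum_Re^{-v_R}\left|\delta H_R-H_R\,\delta v_R\right|^2
+2\sum_{R,S}K_{RS}\,\bar\pt\delta v_R\;\pt\bar\delta v_S\right].
\eeq
We integrate the second term by parts and use (\ref{gauss}). The result is
\beq
\xi\int d^2x\sum_Re^{-v_R}\left(\delta H_R-H_R\,\delta v_R\right)\bar\delta\bar H_R
=\delta\bar\delta\,\cK\,.
\eeq
In the last step we used the stationarity of $\cK$ with respect to $v_R$. Hence
the on-shell value of $\cK$ is the K\"ahler potential. It is smooth at
$z_P=z_Q$, because the two zeros belong to different fields.

At large separation $v_R$ is the sum of two one-string solutions $v_R^{(P)}$ and
$v_R^{(Q)}$, up to exponentially small terms. The function $v_R^{(P)}$ is
radially symmetric about $z_P$ and approaches $\delta_{RP}\ln|X-z_P|^2$
exponentially fast. Only two terms of (\ref{functional}) then depend on the
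positions. The term linear in $v_R$ gives $\pi\xi\,(|z_P|^2+|z_Q|^2)$. The cross
term in the gradient energy is the two-dimensional Coulomb interaction of two
charges equal to $4\pi$,
\beq
\frac12\sum_{R,S}K_{RS}\int d^2x\;\nabla v_R^{(P)}\cdot\nabla v_S^{(Q)}
=4\pi K_{PQ}\,\ln\frac{r_0}{|z_P-z_Q|}\,.
\eeq
Therefore, up to a constant,
\beq
\cK\;\to\;\pi\xi\left(|z_P|^2+|z_Q|^2\right)-\frac{t_{PQ}}{2\pi}\,\ln|z_P-z_Q|^2\,.
\eeq
Comparison with (\ref{kappa}) and (\ref{asym}) gives (\ref{cvalue}).

\end{document}
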